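\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Capa}{\mathrm{Cap}}

\title{Green's Functions of Minimal Submanifolds in Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Green's function of a compact minimal submanifold of a Cartan--Hadamard manifold is bounded, after rearrangement, by that of the ball of equal volume in the model space. This holds in every dimension and codimension, extends to the $p$-Laplacian, and leads to sharp bounds for exit times and capacities and to a sharp Morrey inequality.
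\end{abstract}
\maketitle

\section{Introduction}
A classical result of Weinberger \cite{Weinberger} and Talenti \cite{Talenti} says that, among domains of $\Real^n$ of a given volume, the Green's function has the largest distribution function when the domain is a ball and the pole is its center. Their proofs apply the sharp isoperimetric inequality to each level set. On minimal submanifolds that inequality is a well known open problem, and so the comparison of Green's functions has been available only in special cases.

Here we prove the comparison for all minimal submanifolds of all Cartan--Hadamard manifolds. To state it, fix $n\geq 2$ and $\kappa\geq 0$ and let $\mathbb{H}^n_\kappa$ be the simply connected space form of curvature $-\kappa$. Write $a(r)$ and $v(r)$ for the volumes of the sphere and the ball of radius $r$ in $\mathbb{H}^n_\kappa$, and define the isoperimetric profile $I$ by $I(v(r))=a(r)$. Throughout, $M$ is a complete simply connected manifold, of any dimension, with sectional curvature at most $-\kappa$, and
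$$
F:\Sigma^n\to M
$$
is a smooth minimal immersion of a compact connected manifold with non-empty boundary. We denote by $B\subset \mathbb{H}^n_\kappa$ a closed ball with $|B|=|\Sigma|$ and by $R$ its radius. The conjectured isoperimetric inequality is
\begin{equation}\label{IsoEqn}
|\partial\Sigma|\geq I(|\Sigma|)=|\partial B|.
\end{equation}

For $p\in(1,n]$ and an interior point $x_0\in\Sigma$, let $G$ be the Green's function of the $p$-Laplacian. That is,
$$
\left\{\begin{array}{cl} -\mathrm{div}_\Sigma\left(|\nabla G|^{p-2}\nabla G\right)=\delta_{x_0} & \mbox{in }\Sigma\\ G=0 & \mbox{on }\partial\Sigma.\end{array}\right.
$$
The function $k=|\nabla G|^{p-1}$ is a positive probability density on $\partial\Sigma$. For $p=2$ it is the density of the harmonic measure at $x_0$. Let $G_B$ be the Green's function of $B$ with pole at the center. Our main result is the following.

\begin{thm}\label{MainThm}
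For every $p\in(1,n]$, every interior point $x_0$ and every $s>0$,
\begin{equation}\label{DistEqn}
|\set{G\geq s}|\leq |\set{G_B\geq s}|.
\end{equation}
Moreover,
\begin{equation}\label{WeightedEqn}
\left(\int_{\partial\Sigma}k^{-\frac{1}{p-1}}\right)^{\frac{p-1}{p}}\geq I(|\Sigma|).
\end{equation}
Equality holds in \eqref{WeightedEqn}, or in \eqref{DistEqn} for some $s>0$, if and only if $F$ is a totally geodesic embedding and $\Sigma$ is isometric to $B$ with center $x_0$.
\end{thm}

\begin{rem}\label{ShortRem}
We do not prove \eqref{IsoEqn} itself. By H\"older's inequality, the left side of \eqref{WeightedEqn} is at least $|\partial\Sigma|$, with equality exactly when $k$ is constant. Thus \eqref{WeightedEqn} is a consequence of the conjecture, and it gives \eqref{IsoEqn} when the $p$-harmonic measure at some point is uniform. The content of Theorem \ref{MainThm} is that the consequences of \eqref{IsoEqn} for a point source hold unconditionally.
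\end{rem}

Taking $p=2$ gives the sharp maximum estimate for Poisson's equation. Let $f^*$ denote the radially decreasing rearrangement of $|f|$ on $B$.

\begin{cor}\label{TalentiCor}
If $f$ is bounded, $-\Delta_\Sigma\varphi=f$ and $\varphi=0$ on $\partial\Sigma$, then, with $p=2$,
$$
\sup_\Sigma|\varphi|\leq\int_B G_B f^*.
$$
In particular, for $f=1$, the mean exit time $\varphi$ of the diffusion generated by $\Delta_\Sigma$ satisfies
$$
\sup_\Sigma\varphi\leq\int_0^R\frac{v(r)}{a(r)}\,dr,
$$
with equality only if $\Sigma$ is a totally geodesic copy of $B$.
\end{cor}

\begin{rem}
Suppose $M=\Real^N$, $\kappa=0$ and $F(\partial\Sigma)$ lies on the unit sphere. The mean exit time is then $(1-|F|^2)/2n$, so the corollary says $R^2\geq 1-|y|^2$ for every $y\in F(\Sigma)$. This is the prescribed point area estimate of Brendle and Hung \cite{BH}. See \cite{NZ} for versions of that estimate in space forms.
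\end{rem}

We now describe what was known. Whenever \eqref{IsoEqn} holds for all subdomains of $\Sigma$, symmetrization gives the inequalities in Theorem \ref{MainThm}. In Euclidean space this covers codimension at most two by Brendle \cite{Brendle}, codimension at most four by Han and Xu \cite{HanXu}, and $n=2$ by Li, Wu and Zhou \cite{LWZ}. For domains in Cartan--Hadamard manifolds, that is, in codimension zero, see Chen, Ghomi and Wang \cite{CGW}. In hyperbolic space of codimension at most four the inequality is known with the Euclidean profile in place of $I$ \cite{ABPHyp}. For surfaces in curved spaces whose boundary satisfies a connectivity hypothesis, see Choe and Gulliver \cite{CG} and Choe \cite{Choe}. In arbitrary codimension, Case and Mengesha \cite{CM} recently proved the sharp $L^2$ Sobolev inequality for submanifolds of space forms.

There are also pointwise comparisons for the heat kernel and the exit time in terms of extrinsic distance, due to Cheng, Li and Yau \cite{CLY} and Markvorsen \cite{Markvorsen}. These do not give \eqref{DistEqn}, because an extrinsic ball in $\Sigma$ may have much more volume than the model ball of the same radius. To our knowledge, Theorem \ref{MainThm} is new in general already for $p=2$ and $M=\Real^N$, once $n\geq3$ and the codimension is at least five.

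The proof is a monotonicity formula along the level sets of $G$. We assign to each level set a radius $\rho$, which is a suitable mean of the extrinsic distance with respect to the flux of $G$, and show that the enclosed volume divided by $v(\rho)$ increases outward. This is analogous to Anderson's monotonicity formula for extrinsic balls \cite{Anderson}. Monotonicity along level sets of harmonic and $p$-harmonic functions appears in the work of Colding \cite{Colding} and of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. Their formulas need a lower bound on the Ricci curvature, which minimal submanifolds do not have. Ours uses only first derivatives of $G$.

The same formula applies to condensers, for every $p\in(1,\infty)$. For a compact set $E$ in the interior of $\Sigma$, let
$$
\Capa_p(E)=\inf\set{\int_\Sigma|\nabla\varphi|^p:\varphi\mbox{ is Lipschitz, }\varphi\geq1\mbox{ on }E,\ \varphi=0\mbox{ on }\partial\Sigma}.
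$$
We write $p'=p/(p-1)$ and $I_\Theta(t)=\Theta I(t/\Theta)$.

\begin{thm}\label{CapThm}
Let $p\in(1,\infty)$ and let $E$ be a non-empty compact domain with smooth boundary in the interior of $\Sigma$. If $F(E)$ lies in a closed ball of radius $r_0$ and $0<\Theta\leq |E|/v(r_0)$, then
$$
\Capa_p(E)\geq\left(\int_{|E|}^{|\Sigma|}I_\Theta(t)^{-p'}\,dt\right)^{1-p}.
$$
\end{thm}

If $E$ is the preimage of a ball centered on $F(\Sigma)$, then one may take $\Theta=1$ by \cite{Anderson}. The right side is then the capacity of the concentric balls in $\mathbb{H}^n_\kappa$ of volumes $|E|$ and $|\Sigma|$. Shrinking $E$ to a point gives the following extension of Talenti's sharp Morrey inequality \cite{TalentiMorrey}.

\begin{cor}\label{MorreyCor}
If $p>n$ and $\varphi\in W^{1,p}_0(\Sigma)$, then
$$
\sup_\Sigma|\varphi|\leq\left(\int_0^R a(r)^{-\frac{1}{p-1}}\,dr\right)^{\frac{p-1}{p}}\left(\int_\Sigma|\nabla\varphi|^p\right)^{\frac1p}.
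$$
The constant is attained when $\Sigma=B$.
\end{cor}

\section{Properties of the volume ratio of $\mathbb{H}^n_\kappa$}
The proofs depend on the function
$$
q(r)=\frac{v(r)}{a(r)},\qquad q(0)=0.
$$
Let $\sn(r)=\kappa^{-1/2}\sinh(\kappa^{1/2}r)$, with $\sn(r)=r$ when $\kappa=0$, and let $\ct=\sn'/\sn$. As $a=|\mathbb{S}^{n-1}|\,\sn^{n-1}$ and $v'=a$,
\begin{equation}\label{qODE}
q'=1-(n-1)\,q\,\ct.
\end{equation}

\begin{lem}\label{qLem}
The function $q$ is strictly increasing and concave, and $q'\leq q\,\ct$.
\end{lem}
\begin{proof}
In the integral defining $v(r)$, substitute $\sn(s)=t\,\sn(r)$. Since $(\sn')^2=1+\kappa\,\sn^2$, this gives
$$
q(r)\,\ct(r)=\int_0^1t^{n-1}\left(\frac{1+\kappa\,\sn^2(r)}{1+\kappa t^2\,\sn^2(r)}\right)^{\frac12}dt.
$$
For $t\in(0,1)$ the square root is non-decreasing in $r$ and lies in $[1,1/t)$. Hence $q\,\ct$ is non-decreasing and takes values in $[\frac1n,\frac1{n-1})$. By \eqref{qODE}, $q'$ is non-increasing and takes values in $(0,\frac1n]$.
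\end{proof}

For $p\in(1,\infty)$ set
$$
\chi(r)=\int_0^rq(t)^{p-1}\,dt.
$$
This is a bijection of $[0,\infty)$. It is chosen so that $(\chi')^{p'}=q^p$ and so that the following holds.

\begin{lem}\label{JensenLem}
Let $r\geq0$ be a bounded measurable function on a probability space $(Y,\mu)$, and define $\rho$ by $\chi(\rho)=\int_Y\chi(r)\,d\mu$. Then
$$
\int_Yq(r)^p\,d\mu\leq q(\rho)^p.
$$
\end{lem}
\begin{proof}
The derivative of $q^p$ with respect to $\chi$ is $pq'$, which is non-increasing by Lemma \ref{qLem}. So $q^p$ is a concave function of $\chi$, and the claim is Jensen's inequality.
\end{proof}

We now transplant $q$ to $\Sigma$. Fix $y\in M$ and let $r(x)=\dist_M(F(x),y)$. As $F$ is an immersion, $\set{r=0}$ is finite. Gradients are taken on $\Sigma$, so $|\nabla r|\leq1$. The vector field
$$
X=q(r)\nabla r
$$
is smooth on $\Sigma$. The next inequality is standard (compare \cite{Markvorsen}), and it is the only way in which minimality and the curvature bound enter our estimates.

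\begin{lem}\label{DivLem}
One has $\mathrm{div}_\Sigma X\geq1$.
\end{lem}
\begin{proof}
Let $\bar r=\dist_M(\cdot,y)$. The Hessian comparison theorem gives
\begin{equation}\label{HessEqn}
\nabla^2_M\bar r\geq\ct(\bar r)\,(g_M-d\bar r\otimes d\bar r).
\end{equation}
Since $F$ is minimal, $\mathrm{div}_\Sigma X$ is the trace over $T\Sigma$ of $\nabla_M(q(\bar r)\nabla_M\bar r)$. By \eqref{qODE} and Lemma \ref{qLem}, where $r>0$,
$$
\mathrm{div}_\Sigma X\geq q'|\nabla r|^2+q\,\ct\,(n-|\nabla r|^2)=1+(q\,\ct-q')(1-|\nabla r|^2)\geq1.
$$
The inequality extends to $\set{r=0}$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}
We first recall the facts about $p$-harmonic functions that we use. A $p$-harmonic function on a smooth compact domain with locally constant boundary values is $C^{1,\alpha}$ up to the boundary \cite{Lieberman}, and it satisfies the strong maximum principle and the Hopf boundary lemma \cite{Vazquez}. In particular, $G$ is $C^1$ on $\Sigma\setminus\set{x_0}$, positive in the interior, and $\nabla G\neq0$ on $\partial\Sigma$.

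For $p\in(1,n]$ the function $G$ tends to infinity at $x_0$ and is smooth in a punctured neighborhood of $x_0$. Moreover, with $d=\dist_\Sigma(\cdot,x_0)$,
\begin{equation}\label{PoleEqn}
\left(|\mathbb{S}^{n-1}|\,d^{n-1}\right)^{\frac1{p-1}}\nabla G+\nabla d\to0\quad\mbox{as }d\to0.
\end{equation}
For $p=2$ this is classical. In general see \cite{KV} and \cite[Theorem 2.4]{MRS}.

Now let $p\in(1,\infty)$ and let $E$ be a non-empty compact smooth domain in the interior of $\Sigma$. Let $h$ be the multiple of the capacitary potential of $E$ that has unit flux. That is, $h$ is Lipschitz and $p$-harmonic on $\Sigma\setminus E$, with $h=0$ on $\partial\Sigma$ and $h=T$ on $E$, where
$$
T=\Capa_p(E)^{-\frac1{p-1}},\qquad\int_\Sigma|\nabla h|^p=T.
$$
By the coarea formula, for almost every $s\in(0,T)$ the set $\set{h=s}$ meets $\set{\nabla h=0}$ in an $\mathcal{H}^{n-1}$-null set. Integrals over level sets are with respect to $\mathcal{H}^{n-1}$, and $\nu=-\nabla h/|\nabla h|$. Testing the equation with $\eta(h)$, for $\eta\in C_c^\infty(0,T)$, shows that $\int_{\set{h=s}}|\nabla h|^{p-1}$ is almost everywhere equal to a constant, and by our normalization this constant is $1$. Define
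$$
V(s)=|\set{h\geq s}|,\qquad w(s)=\int_{\set{h=s}}\frac1{|\nabla h|},
$$
and define the \emph{mean radius} $\rho(s)$ by
$$
\chi(\rho(s))=m(s)=\int_{\set{h=s}}\chi(r)\,|\nabla h|^{p-1}.
$$
The function $V$ is positive and non-increasing, and the coarea formula gives
\begin{equation}\label{CoareaEqn}
w\leq-V'\quad\mbox{almost everywhere}.
\end{equation}

\begin{prop}\label{MonProp}
After modification on a null set, $\rho$ is absolutely continuous on $[0,T]$, and for almost every $s$,
\begin{equation}\label{TwoEqn}
|\rho'|\leq w^{\frac1p}\qquad\mbox{and}\qquad V\leq q(\rho)\,w^{\frac1{p'}}.
\end{equation}
The ratio $v(\rho(s))/V(s)$ is non-decreasing on $(0,T)$ and is at most $v(\max_Er)/|E|$.
\end{prop}
\begin{proof}
Lemma \ref{JensenLem}, applied to the probability measure $|\nabla h|^{p-1}d\mathcal{H}^{n-1}$ on $\set{h=s}$, gives
\begin{equation}\label{MomentEqn}
\int_{\set{h=s}}q(r)^p|\nabla h|^{p-1}\leq q(\rho)^p.
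\end{equation}
Both inequalities in \eqref{TwoEqn} will follow from this.

Test the equation for $h$ with $\chi(r)\eta(h)$, where $\eta\in C^\infty_c(0,T)$. This yields
$$
\int_\Sigma\eta'(h)\chi(r)|\nabla h|^p=-\int_\Sigma\eta(h)q(r)^{p-1}|\nabla h|^{p-2}\langle\nabla h,\nabla r\rangle.
$$
By the coarea formula, $m$ has the weak derivative
\begin{equation}\label{mDerivEqn}
m'(s)=-\int_{\set{h=s}}q(r)^{p-1}|\nabla h|^{p-2}\langle\nabla r,\nu\rangle.
\end{equation}
This is integrable on $(0,T)$, since $\int_\Sigma q(r)^{p-1}|\nabla h|^{p-1}<\infty$. As $p-2=\frac{p-1}{p'}-\frac1p$, H\"older's inequality and \eqref{MomentEqn} give
$$
|m'|\leq\left(\int_{\set{h=s}}q(r)^p|\nabla h|^{p-1}\right)^{\frac1{p'}}w^{\frac1p}\leq q(\rho)^{p-1}w^{\frac1p}.
$$
For $\delta>0$, the function $\chi^{-1}(m+\delta)\geq\rho$ is therefore absolutely continuous, with derivative at most $w^{1/p}$ in absolute value. Since $w$ is integrable, letting $\delta\to0$ shows that $\rho$ is absolutely continuous and $|\rho'|\leq w^{1/p}$.

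Next, apply the divergence theorem to $\eta(h)X$, where $\eta$ is Lipschitz and $\eta(0)=0$. Together with the coarea formula and Lemma \ref{DivLem}, this shows that for almost every $s$,
\begin{equation}\label{FluxEqn}
V(s)\leq\int_{\set{h\geq s}}\mathrm{div}_\Sigma X=\int_{\set{h=s}}q(r)\langle\nabla r,\nu\rangle.
\end{equation}
By H\"older's inequality and \eqref{MomentEqn}, the right side is at most
$$
\left(\int_{\set{h=s}}q(r)^p|\nabla h|^{p-1}\right)^{\frac1p}w^{\frac1{p'}}\leq q(\rho)\,w^{\frac1{p'}}.
$$
This proves \eqref{TwoEqn}.

Multiplying the two inequalities in \eqref{TwoEqn}, and using $aq=v$ and \eqref{CoareaEqn}, we find
\begin{equation}\label{ChainEqn}
-\big(v(\rho)\big)'\,V=-a(\rho)\rho'\,V\leq v(\rho)\,w\leq-v(\rho)\,V'
\end{equation}
almost everywhere. So the absolutely continuous part of the derivative of $v(\rho)/V$ is non-negative. The singular part is also non-negative, because $v(\rho)$ is absolutely continuous and $1/V$ is non-decreasing. Hence the ratio is non-decreasing.

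Finally, on each of the finitely many components of $\Sigma\setminus E$, either $h\equiv T$ or $h<T$. Hence the level sets $\set{h=s}$ lie in any given neighborhood of $E$ once $s<T$ is close to $T$. It follows that $\rho(T)\leq\max_Er$. As $V\geq|E|$, this gives the upper bound.
\end{proof}

The following lemma identifies the case of equality.

\begin{lem}\label{RigidLem}
Let $y=F(x_0)$. Suppose that $\mathrm{div}_\Sigma X\equiv1$, that $\nabla G\neq0$ almost everywhere, and that $\nabla r=-\nabla G/|\nabla G|$ almost everywhere. Then $F$ is a totally geodesic embedding and $\Sigma$ is isometric to $B$ with center $x_0$.
\end{lem}
\begin{proof}
By continuity, $|\nabla r|=1$ and $\nabla G=-|\nabla G|\nabla r$ on $\set{r>0}$. Thus $F$ maps the integral curves of $\nabla r$ to radial geodesics of $M$, and $G$ is non-increasing along them. At points of $\partial\Sigma$ where $r>0$, the vector $\nabla r$ is the outward conormal. As $\set{r=0}$ is finite and $n\geq2$, it follows that $r$ is locally constant and positive on $\partial\Sigma$.

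Suppose $r(x_1)=0$ with $x_1\neq x_0$. The flow of $-\nabla r$ carries all nearby points to $x_1$, so $x_1$ is an interior local maximum of $G$. By the strong maximum principle $G$ is constant near $x_1$, contrary to hypothesis. Hence $r$ vanishes only at $x_0$.

The flow of $-\nabla r$ points inward along $\partial\Sigma$, and so carries each $x$ to $x_0$ in time $r(x)$. Therefore $r=\dist_\Sigma(\cdot,x_0)$, and the geodesics of $\Sigma$ issuing from $x_0$ are the integral curves of $\nabla r$. They do not meet one another, they cover $\Sigma$, and they cross $\partial\Sigma$ transversally. Their exit time is thus continuous in the initial direction, and it is locally constant because $r$ is locally constant on $\partial\Sigma$. So $\exp_{x_0}$ is a diffeomorphism from a closed round ball onto $\Sigma$. Since $F\circ\exp_{x_0}=\exp_y\circ\, dF_{x_0}$, the map $F$ is an embedding.

As $\mathrm{div}_\Sigma X=1$, equality holds in \eqref{HessEqn} on $T\Sigma$. Because $\nabla_M\bar r$ is tangent to $\Sigma$, this says
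$$
\nabla^2_\Sigma r=\ct(r)\,(g_\Sigma-dr\otimes dr).
$$
Integrating from $x_0$ gives $g_\Sigma=dr^2+\sn^2(r)g_{\mathbb{S}^{n-1}}$, so $\Sigma$ is isometric to $B$. By the Gauss equation and minimality, the scalar curvature of $\Sigma$ is at most $-n(n-1)\kappa-|A_\Sigma|^2$, where $A_\Sigma$ is the second fundamental form. Hence $A_\Sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $y=F(x_0)$. By \eqref{PoleEqn}, for large $T$ the set $E_T=\set{G\geq T}$ is a smooth domain. In normal coordinates at $x_0$ its boundary is a radial graph $d=\varrho_T(\theta)$ over $\mathbb{S}^{n-1}$, with $\varrho_T\to0$ and $|\nabla_\theta\log\varrho_T|\to0$ uniformly as $T\to\infty$. Hence $\max\varrho_T/\min\varrho_T\to1$. Since $r\leq d$,
$$
\limsup_{T\to\infty}\frac{v(\max_{E_T}r)}{|E_T|}\leq1.
$$
The function $\min(G,T)$ is the potential of $E_T$ with unit flux, and for $s<T$ the quantities $V(s)$, $w(s)$ and $\rho(s)$ do not depend on $T$. By Proposition \ref{MonProp},
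\begin{equation}\label{RatioEqn}
\frac{v(\rho(s))}{V(s)}\ \mbox{ is non-decreasing on $(0,\infty)$ and is at most }1.
\end{equation}
As $q$ is increasing, $q(\rho)\leq q(v^{-1}(V))=V/I(V)$. So \eqref{TwoEqn} gives
\begin{equation}\label{KeyEqn}
w^{\frac1{p'}}\geq\frac{V}{q(\rho)}\geq I(V)
\end{equation}
almost everywhere. This replaces the isoperimetric inequality in the classical argument.

Indeed, by \eqref{KeyEqn} and \eqref{CoareaEqn},
\begin{equation}\label{IntEqn}
s\leq\int_0^sw\,I(V)^{-p'}\leq\int_{V(s)}^{|\Sigma|}I(t)^{-p'}\,dt.
\end{equation}
On the other hand, the value of $G_B$ on the sphere of radius $\sigma$ is
$$
\int_\sigma^Ra(t)^{-\frac1{p-1}}\,dt=\int_{v(\sigma)}^{|\Sigma|}I(t)^{-p'}\,dt.
$$
Thus $G_B\geq s$ on the concentric ball of volume $V(s)$, which is \eqref{DistEqn}. Near $\partial\Sigma$, the function $G$ is $C^1$ and has no critical points. Hence $w$ is continuous for small $s$, and as $s\to0$,
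$$
w(s)\to\int_{\partial\Sigma}k^{-\frac1{p-1}},\qquad V(s)\to|\Sigma|.
$$
Letting $s\to0$ in \eqref{KeyEqn} gives \eqref{WeightedEqn}.

If $\Sigma$ is isometric to $B$ with center $x_0$, then $G=G_B$ and both inequalities are equalities. Conversely, equality in \eqref{DistEqn} at some $s>0$ forces equality in \eqref{IntEqn}, and so in \eqref{KeyEqn} almost everywhere on $(0,s)$. Equality in \eqref{WeightedEqn} forces equality in \eqref{KeyEqn} in the limit $s\to0$. As $q$ is strictly increasing, in both cases $v(\rho)/V\to1$ as $s\to0$. By \eqref{RatioEqn}, $V\equiv v(\rho)$.

Consequently, $V$ is locally absolutely continuous and \eqref{ChainEqn} is an equality. That is, almost everywhere,
$$
-V'=w,\qquad-\rho'=w^{\frac1p},\qquad V=q(\rho)\,w^{\frac1{p'}}.
$$
The first identity gives $|\set{\nabla G\neq0}|=\int_0^\infty w=|\Sigma|$. The second, with \eqref{mDerivEqn}, gives $\langle\nabla r,\nu\rangle=1$ almost everywhere on almost every level set, and hence $\nabla r=\nu$ almost everywhere on $\Sigma$. The third gives equality in \eqref{FluxEqn}, and hence $\mathrm{div}_\Sigma X\equiv1$. Lemma \ref{RigidLem} finishes the proof.
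\end{proof}

\section{Exit times and capacities}
We now deduce the remaining results of the introduction.

\begin{proof}[Proof of Corollary \ref{TalentiCor}]
Fix an interior point $x_0$ and take $p=2$. By \eqref{DistEqn}, $G^*\leq G_B$. Green's formula and the Hardy--Littlewood inequality then give
$$
|\varphi(x_0)|\leq\int_\Sigma G|f|\leq\int_BG^*f^*\leq\int_BG_Bf^*.
$$
For $f=1$ the right side is $\int_0^Rq$. If this value is attained at $x_0$, then \eqref{DistEqn} is an equality for almost every $s$, and the equality case of Theorem \ref{MainThm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CapThm}]
Let $y$ be the center of the ball containing $F(E)$. By Proposition \ref{MonProp}, $v(\rho)\leq V/\Theta$, and so $q(\rho)\leq V/I_\Theta(V)$. By \eqref{TwoEqn}, $w\geq I_\Theta(V)^{p'}$ almost everywhere. Using \eqref{CoareaEqn},
$$
T\leq\int_0^Tw\,I_\Theta(V)^{-p'}\leq\int_{|E|}^{|\Sigma|}I_\Theta(t)^{-p'}\,dt.
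$$
As $\Capa_p(E)=T^{1-p}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MorreyCor}]
By density we may assume $\varphi$ is smooth and that $\varphi(x_0)=\sup|\varphi|>0$. Let $E_\epsilon$ be the closed geodesic ball of $\Sigma$ with center $x_0$ and small radius $\epsilon$. Its image lies in the ball of radius $\epsilon$ about $F(x_0)$, and $\Theta_\epsilon=|E_\epsilon|/v(\epsilon)\to1$. By Theorem \ref{CapThm},
$$
\int_\Sigma|\nabla\varphi|^p\geq\Big(\min_{E_\epsilon}\varphi\Big)^p\,\Capa_p(E_\epsilon)\geq\Big(\min_{E_\epsilon}\varphi\Big)^p\left(\Theta_\epsilon^{1-p'}\int_0^{|\Sigma|/\Theta_\epsilon}I(t)^{-p'}\,dt\right)^{1-p}.
$$
The last integral is finite because $p>n$. Letting $\epsilon\to0$ and substituting $t=v(r)$ gives the inequality. On $B$, equality holds for the radial function $\varphi(r)=\int_r^Ra^{-1/(p-1)}$.
\end{proof}

Finally, we record the case $p=1$ of the monotonicity formula. Here the level set flow becomes inverse mean curvature flow within $\Sigma$. The flux measure is then uniform on every leaf, so, in line with Remark \ref{ShortRem}, one obtains the isoperimetric inequality itself.

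\begin{prop}
Let $\set{\Omega_t}_{t\in[0,t_1)}$ be compact smooth domains in the interior of $\Sigma$ whose boundaries have positive mean curvature $H$ in $\Sigma$ and move outward with speed $1/H$. Let $\rho(t)$ be the average of $r$ over $\partial\Omega_t$. Then $|\Omega_t|/v(\rho(t))$ is non-decreasing. If it is at least $1$ at $t=0$, then $|\partial\Omega_t|\geq I(|\Omega_t|)$ for all $t$.
\end{prop}
\begin{proof}
Set $V=|\Omega_t|$ and $P=|\partial\Omega_t|$. The flow multiplies the area element by $e^t$, and so preserves the normalized area measure. Since $r$ is $1$-Lipschitz, for almost every $t$,
$$
|\rho'|\leq\frac1P\int_{\partial\Omega_t}\frac1H=\frac{V'}{P}.
$$
By Lemma \ref{DivLem} and the concavity of $q$,
$$
V\leq\int_{\partial\Omega_t}q(r)\leq P\,q(\rho).
$$
Hence $(\log v(\rho))'=\rho'/q(\rho)\leq V'/V$, which is the monotonicity. If $V\geq v(\rho)$, then $P\geq V/q(\rho)\geq I(V)$, as in \eqref{KeyEqn}.
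\end{proof}

\end{document}
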